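# A short proof of the Gudmundsson–Hult theorem on MCMC estimation of heavy-tailed probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gudmundsson and Hult introduced a Markov chain estimator of $1/\mathbf P(S>a)$, where $S$ is a sum of a fixed or random number of heavy-tailed steps. They proved that its normalized variance vanishes asymptotically. We give one short proof for both cases, including the invariance of the target law. Once the state is viewed as the initial segment of an infinite sequence, the move that changes the number of steps is an ordinary Gibbs update. The variance bound then follows from the range and the mean of the estimator. We also give a short proof of uniform ergodicity, which corrects a minorization stated in the original preprint.

## 1. The theorem

Let $Y_1,Y_2,\dots$ be independent with common law $F$ on $[0,\infty)$. Let $N$ be a nonnegative integer-valued variable independent of them, possibly constant. Write $S_k=Y_1+\dots+Y_k$ and $M_k=\max_{j\le k}Y_j$, with $S_0=M_0=0$. Fix $a>0$ and put
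$$
p=\mathbf P(S_N>a),\qquad m=\mathbf P(M_N>a)=1-\mathbf E\big[F([0,a])^N\big],\qquad r=p/m .
$$
We assume $m>0$, so that $r$ is defined.

A *state* is a list $(y_1,\dots,y_k)$ of nonnegative numbers with sum greater than $a$ and with $\mathbf P(N=k)>0$. Let $\pi$ be the law of $(Y_1,\dots,Y_N)$ given $S_N>a$. One transition of the Gudmundsson–Hult chain $(X_t)$ consists of three moves.

1. **Length.** Let $\tau=\min\{j:y_1+\dots+y_j>a\}$. Draw a new length from the law of $N$ conditioned on $[\tau,\infty)$. Bring the list to that length by deleting final entries or appending independent $F$-distributed entries.
2. **Sweep.** Visit the indices in uniformly random order. At index $j$, replace $y_j$ by a draw from $F$ conditioned on $\big(a-\sum_{i\ne j}y_i,\infty\big)$, using the current values of the other entries.
3. **Shuffle.** Permute the entries uniformly at random.

All these conditioning events have positive probability. In move 1 this holds because $\tau\le k$, and in move 2 because the interval contains $(a,\infty)$.

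Let $B$ be the set of states with an entry greater than $a$. The estimator of $1/p$ is
$$
\widehat q_T=\frac1{mT}\sum_{t=0}^{T-1}\mathbf 1_B(X_t).
$$

**Theorem 1.** *The law $\pi$ is invariant for the chain. If $X_0\sim\pi$, then for every $T\ge1$,*
$$
\mathbf E\,\widehat q_T=\frac1p,\qquad p^2\operatorname{Var}(\widehat q_T)\le r-1 .
$$
*In particular, suppose that $a=a_n$ and $N=N^{(n)}$ depend on $n$, and that*
$$
\frac{\mathbf P(S_{N^{(n)}}>a_n)}{\mathbf P(M_{N^{(n)}}>a_n)}\longrightarrow1 . \tag{H}
$$
*Then the normalized variance $p^2\operatorname{Var}(\widehat q_T)$ tends to $0$ as $n\to\infty$, uniformly in $T$.*

For $N^{(n)}\equiv n$ the length move does nothing, and the chain is Algorithm 4.1 of Gudmundsson and Hult [1]. The last assertion is then their main result, Theorem 4.5. For general $N^{(n)}$ the chain is their Algorithm 4.7, and the assertion is their Theorem 4.10. The invariance statement is their Propositions 4.3 and 4.8 in the setting of those theorems.

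Condition (H) is exactly their hypothesis. They also assume that $F$ has a density, which we do not need. All numbering and comparisons refer to the November 2012 arXiv version of [1]. We have corrected two evident misprints in its random-sum section: $M_{N^{(n)}}<a_n$ in (H), and $1-m$ in place of $m$ in the estimator.

## 2. Proof of Theorem 1

**Redrawing.** Let $U$ and $W$ be independent, with laws $\mu$ and $\nu$. Condition on an event $\{(U,W)\in C\}$ of probability $c>0$, and write $C_u=\{w:(u,w)\in C\}$. The conditioned law is
$$
\frac{\mathbf 1_C(u,w)\,\mu(du)\,\nu(dw)}{c}
=\frac{\nu(C_u)\,\mu(du)}{c}\cdot\nu(dw\mid C_u). \tag{1}
$$
So, given $U=u$, the variable $W$ already has law $\nu(\,\cdot\mid C_u)$. Keeping $U$ and redrawing $W$ from this law leaves the joint law unchanged.

**The length move preserves $\pi$.** Let $Y=(Y_1,Y_2,\dots)$ be the whole infinite sequence, and condition $(Y,N)$ on $S_N>a$. Then $(Y_1,\dots,Y_N)$ has law $\pi$. The condition does not involve the later entries, so given this state they are still independent with law $F$. We may therefore use them as the appended entries. The length move now keeps $Y$ and redraws $N$ conditioned on $N\ge\tau(Y)$. Since the steps are nonnegative,
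$$
\{N\ge\tau(Y)\}=\{S_N>a\},
$$
with the convention $\min\emptyset=\infty$. The move is thus the redrawing in (1), with $U=Y$ and $W=N$.

**The sweep and the shuffle preserve $\pi$.** These moves keep the length $k$. Given $k$, the law $\pi$ is $F^{\otimes k}$ conditioned on the sum exceeding $a$. Updating entry $j$ preserves this law by (1), with $W=Y_j$ and $U$ the other entries. Permuting the entries preserves it by symmetry. The visiting order and the permutation are chosen independently of the entries, so both moves preserve it.

**The variance.** We now know that every $X_t$ has law $\pi$. Since $M_N>a$ implies $S_N>a$, we have $\pi(B)=m/p$. Hence $Z=p\,\widehat q_T$ satisfies $\mathbf EZ=1$ and $0\le Z\le r$. Therefore
$$
p^2\operatorname{Var}(\widehat q_T)=\mathbf EZ^2-1\le r\,\mathbf EZ-1=r-1 . \tag{2}
$$
Hypothesis (H) says that $r\to1$. $\qquad\blacksquare$

For $T=1$ we have $Z\in\{0,r\}$, so (2) is an equality. Thus (H) is also necessary for the last assertion of the theorem.

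## 3. Previous work and what is new

The sampler, the estimator and the theorem are due to Gudmundsson and Hult [1], and theirs is the only earlier proof I know. In later work, Suzuki and Gudmundsson [2] apply the sampler to risk measures, and Huang [3] studies a different estimator built from MCMC samples of the conditional law.

The last step of the proof in [1] takes only a few lines. It concerns a single sample from $\pi$. To reach the stated theorem, it must be combined with the invariance propositions and with the covariance estimate in Section 2.2 of [1]. The two complete arguments compare as follows.

| Step | Proof in [1] | Proof above |
|---|---|---|
| Updating an entry | A conditional-expectation calculation on product sets (Proposition 4.3) | Identity (1) |
| Updating the length | An explicit two-case kernel, decomposed over the old length and the first-passage index and then resummed, in eight multi-line displays (Proposition 4.8) | The same identity (1) |
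| Bounding the variance | A covariance expansion, a bound on each covariance, and a Bernoulli variance calculation for each of the two models | The single line (2) |

The new contribution is the proof. Its main point is that the length move is itself a Gibbs update, of $N$ given the whole sequence $Y$. Lengthening and shortening become the same operation, and the longest calculation in [1] is no longer needed. Inequality (2) then treats the whole time average at once, without covariances.

The saving is largest for random sums. For constant $N$, omit the paragraph on the length move, and the proof reduces to (1), symmetry and (2). The value $r-1$ of the bound is not new, since it also follows from the calculations in [1].

The tools are classical, and each was proved above where it was used.

- Identity (1) is the usual reason that a Gibbs update preserves its target; see Tierney [4].
- Padding a variable-dimensional state so that the dimension has a Gibbs update is the product-space idea of Carlin and Chib [5]; see also Barker and Link [6]. Here the padding appears only in the proof, and the algorithm is unchanged.
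- Inequality (2) is a special case of the Bhatia–Davis inequality [7].
- The estimator is of the reciprocal importance sampling type of Gelfand and Dey [8].

## 4. Uniform ergodicity

Theorem 1 does not use ergodicity. However, ergodicity is the second efficiency criterion in [1], and it too has a short proof: once one entry exceeds $a$, the other entries are unconstrained.

Let $K$ be the transition kernel, let $\varepsilon=\mathbf P(Y_1>a)>0$, and write $\|\alpha-\beta\|=\sup_E|\alpha(E)-\beta(E)|$.

**Theorem 2.** *Put $d=1$ if $N$ is constant, and $d=2$ otherwise. There is a probability measure $\lambda$ such that $K^d(x,\cdot)\ge\varepsilon^d\lambda$ for every state $x$. Consequently,*
$$
\sup_x\|K^t(x,\cdot)-\pi\|\le(1-\varepsilon^d)^{\lfloor t/d\rfloor}\qquad(t\ge d).
$$

*Proof.* Let $G$ be $F$ conditioned on $(a,\infty)$. Each update in a sweep draws from $F$ conditioned on an interval $(b,\infty)$ with $b\le a$, and
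$$
F\big(\,\cdot\mid(b,\infty)\big)\ \ge\ F\big(\,\cdot\cap(a,\infty)\big)=\varepsilon G. \tag{3}
$$
If the first update of a sweep exceeds $a$, the remaining updates are independent draws from $F$. Let $\lambda_k$ be the law of a uniformly shuffled list of $k$ independent entries, one with law $G$ and the rest with law $F$. Then, from any state of length $k$, a sweep followed by a shuffle produces a law that dominates $\varepsilon\lambda_k$. This proves the minorization for constant $N$.

For general $N$, let $D$ be the set of states with $y_1>a$. By (3), each entry exceeds $a$ after the sweep with probability at least $\varepsilon$. Given the length, the shuffle is independent of the entries, so $K(x,D)\ge\varepsilon$ for every $x$. For $x\in D$ we have $\tau=1$, and hence
$$
K(x,\cdot)\ge\varepsilon\lambda,\qquad\text{where }\lambda=\sum_{k\ge1}\mathbf P(N=k\mid N\ge1)\,\lambda_k .
$$
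Thus $K^2(x,\cdot)\ge\varepsilon^2\lambda$ for every $x$.

The rate follows by Doeblin's argument. Write $K^d=\varepsilon^d\lambda+(1-\varepsilon^d)R$, with $R$ a Markov kernel. For probability measures $\alpha$ and $\beta$,
$$
(\alpha-\beta)K^d=(1-\varepsilon^d)(\alpha-\beta)R .
$$
Markov kernels do not increase total variation distance. Iterate, starting from $\alpha=\delta_x$ and $\beta=\pi$, and use $\pi K=\pi$. $\qquad\blacksquare$

**Comparison for fixed length.** For $N\equiv n$, Proposition 4.4 of [1] gives $K(x,\cdot)\ge(p/n!)\,\pi$, by an argument that also allows signed steps. Theorem 2 uses nonnegativity and a different minorizing measure. Since $p=rm\le rn\varepsilon$, its constant $\varepsilon$ is at least $(n-1)!/r$ times $p/n!$.

**A correction for random length.** Proposition 4.9 of [1] asserts uniform ergodicity together with a one-step bound $K(x,\cdot)\ge\delta\pi$, for some $\delta>0$ and all $x$. The proof is omitted there.

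The one-step bound fails whenever $\mathbf P(N=1)$ and $\mathbf P(N=2)$ are both positive, as for the geometric law used in [1]. From $x=(2a/3,\,2a/3)$ we have $\tau=2$, so the next state cannot have length one. Yet $\pi$ gives length one the positive probability $\mathbf P(N=1)\,\varepsilon/p$. Theorem 2 shows that the asserted uniform ergodicity is nevertheless true, for every law of $N$ with $m>0$.

## References

1. T. Gudmundsson and H. Hult, *Markov chain Monte Carlo for computing rare-event probabilities for a heavy-tailed random walk*, arXiv:1211.2207 (2012); J. Appl. Probab. **51** (2014), 359–376.
2. Y. Suzuki and T. Gudmundsson, *Markov chain Monte Carlo for risk measures*, conference paper, SciTePress, 2014.
3. A. Huang, *Rare-event probability estimation via empirical likelihood maximization*, Honours thesis, University of New South Wales, arXiv:1312.3027 (2013).
4. L. Tierney, *Markov chains for exploring posterior distributions*, Ann. Statist. **22** (1994), 1701–1728.
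5. B. P. Carlin and S. Chib, *Bayesian model choice via Markov chain Monte Carlo methods*, J. Roy. Statist. Soc. Ser. B **57** (1995), 473–484.
6. R. J. Barker and W. A. Link, *Posterior model probabilities computed from model-specific Gibbs output*, arXiv:1012.0073.
7. R. Bhatia and C. Davis, *A better bound on the variance*, Amer. Math. Monthly **107** (2000), 353–357.
8. A. E. Gelfand and D. K. Dey, *Bayesian model choice: asymptotics and exact calculations*, J. Roy. Statist. Soc. Ser. B **56** (1994), 501–514.
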